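# Optimal non-asymptotic bounds for multi-time-scale stochastic approximation without monotonicity or contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic approximation with several time scales converges under qualitative stability assumptions on a hierarchy of ODEs. Its finite-time analyses, however, rely on linearity, strong monotonicity or contraction. We show that the qualitative assumptions are enough. For any number of time scales, with martingale or Markovian noise, we prove $L^p$ bounds in which each block converges at the rate of its own step size. We obtain the exact covariances and the largest possible range of step exponents. We also show that the Ruppert–Polyak average has mean-squared error $\mathrm{Tr}(\Sigma^\star)/n+O(n^{-\tau})$, with $\tau>1$ and $\Sigma^\star$ the optimal covariance. Bounded, weakly reverting fields are covered as well. The proof extends a time-dependent change of basis used by Gadat and Panloup for averaged stochastic gradient descent.

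## 1. Introduction

### 1.1. Stochastic algorithms with several time scales

Write $\mathbb R^d=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_m}$ and let $h=(h^1,\dots,h^m)$ be a vector field. We look for a zero of $h$ with the recursion

$$\theta^i_{n+1}=\theta^i_n+\gamma^i_{n+1}\big(h^i(\theta_n)+\xi^i_{n+1}\big),\qquad \gamma^i_n=c_i n^{-a_i},\tag{1.1}$$

where $\xi$ is a noise, $c_i>0$ and $0<a_1\le\dots\le a_m\le1$. Block $1$ is the fastest. The Ruppert–Polyak average is $\hat\theta_n=\frac1n\sum_{k=0}^{n-1}\theta_k$. Such schemes are standard in reinforcement learning and in bilevel and compositional optimization.

**Asymptotic theory.** Three qualitative hypotheses are classical.

- Each block has a stable ODE when the faster blocks are at equilibrium and the slower ones are frozen. Bounded iterates then converge [2].
- The same holds for the field rescaled at infinity. This gives almost sure boundedness [16, 8].
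- The same holds for the Jacobian at the zero. This gives central limit theorems [14, 18].

**Finite-time theory.** Sharp bounds are known for linear fields with $m=2$ [13, 12], including for the average [15, 5]. The nonlinear results assume strong monotonicity or contraction.

- Doan [9] obtained the mean-square rate $n^{-2/3}$. This is also the general rate in [7], which allows arbitrary norms and Markovian noise.
- The rate $n^{-1}$ is reached with comparable step sizes in [22, 6].
- Han, Li and Zhang [11] obtain separate rates for two blocks, with $a_2/a_1\le3/2$ for smooth fields.
- Sarkar and Aggarwal [21] locate the threshold for the slow rate $n^{-1}$ in a two-block normal form, and transfer it under local hypotheses.
- Constant steps are studied in [17].

**The problem.** Do the three qualitative hypotheses already imply optimal finite-time bounds, for each block and for the average? For $m=1$, moment bounds and optimal covariances under ODE hypotheses are obtained in [3]. To our knowledge the question is open for $m\ge2$, and the non-asymptotic efficiency of nonlinear averaging is open even for two strongly monotone blocks. We give a positive answer for every $m$.

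**The method.** For one time scale, Gadat and Panloup [10] regard $(\theta_n,\hat\theta_n)$ as a single recursion. They decouple it with a triangular change of basis whose off-diagonal entry is of order $1/(n\gamma_n)$, and they control the linearization error with a rough preliminary moment bound.

The entry $1/(n\gamma_n)$ is a ratio of two step sizes. This suggests an explicit change of basis for any $m$, and the same ratios turn out to be the right weights for a global Lyapunov function. For two linear blocks, a related transformation, defined recursively, appears in [14].

### 1.2. The central limit theorems

Call a matrix $A$ *nested Hurwitz* if $A=\mathsf L\mathsf D\mathsf U$, where

- $\mathsf L$ and $\mathsf U$ are block lower and block upper triangular, with identity diagonal blocks;
- $\mathsf D=\mathrm{diag}(D_1,\dots,D_m)$, and all eigenvalues of each $D_i$ have negative real part.

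For $m=2$, we have $D_1=A_{11}$ and $D_2=A_{22}-A_{21}A_{11}^{-1}A_{12}$.

Given a noise covariance $S^\star$, let $S_i$ be the $i$-th diagonal block of $\mathsf L^{-1}S^\star\mathsf L^{-T}$. Define $\Sigma_i$ and $\Sigma^\star$ by

$$D_i\Sigma_i+\Sigma_iD_i^T+\mathbf 1_{\{a_i=1\}}c_i^{-1}\Sigma_i+S_i=0,\qquad \Sigma^\star=A^{-1}S^\star A^{-T}.\tag{1.2}$$

For $m=2$, $\Sigma_i$ is the limiting covariance of the $i$-th error divided by $\sqrt{\gamma^i_n}$ [14, 18]. The matrix $\Sigma^\star$ is that of the average [18], and it is the optimal covariance of Polyak and Juditsky [19]. These results are our benchmarks, but the proofs do not use them.

### 1.3. Main results

#### 1.3.1. Notations and noise

We place the zero at the origin, so $h(0)=0$. We write $\Gamma_n=\mathrm{diag}(\gamma^i_nI_{d_i})$, $\theta^{>i}=(\theta^{i+1},\dots,\theta^m)$ and $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. The notation $x_n\lesssim y_n$ means that $x_n\le Cy_n$ for all $n\ge1$. All random sequences are adapted to a filtration $(\mathcal F_n)$.

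**Assumption $\mathbf{(H_M^p)}$ – Noise ($p\ge2$).** *We have*

$$\xi_{n+1}=\Delta M_{n+1}+u_n-u_{n+1}+r_{n+1},\qquad \mathbb E[\Delta M_{n+1}|\mathcal F_n]=0,$$

*with $\theta_0,u_0\in L^p$ and, for all $n\ge0$,*

$$\|\Delta M_{n+1}\|_p+\|u_{n+1}\|_p+\frac{\|r_{n+1}\|_p}{\gamma^1_{n+1}}\le C\sigma_n,\qquad \sigma_n:=1+\max_{k\le n}\|\theta_k\|_p .$$

We write $\mathbf{(H_M^\infty)}$ if this holds for every $p$ with $\sigma_n$ replaced by $1$. We set $M_n=\sum_{k=1}^n\Delta M_k$.

**Assumption $\mathbf{(H_S)}$ – Covariance.** *For some matrix $S^\star$,*

$$\big\|\mathbb E[\Delta M_{n+1}\Delta M_{n+1}^T]-S^\star\big\|\lesssim\mathbb E|\theta_n|+\mathbb E|\theta_n|^2+n^{-1}.$$

Martingale noise corresponds to $u=r=0$. Markovian noise is covered by the usual decomposition [1], as follows. Let $\xi_{n+1}=F(\theta_n,X_{n+1})-h(\theta_n)$ with $X_{n+1}\sim P_{\theta_n}(X_n,\cdot)$, and let $\hat F_\theta$ solve the Poisson equation $\hat F_\theta-P_\theta\hat F_\theta=F(\theta,\cdot)-h(\theta)$. Take

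$$u_n=P_{\theta_n}\hat F_{\theta_n}(X_n),\quad \Delta M_{n+1}=\hat F_{\theta_n}(X_{n+1})-u_n,\quad r_{n+1}=u_{n+1}-P_{\theta_n}\hat F_{\theta_n}(X_{n+1}).$$

Then $\mathbf{(H_M^p)}$ holds if $\theta_0\in L^p$, $|F|+|\hat F|\le C(1+|\theta|)$, and $\theta\mapsto P_\theta\hat F_\theta(x)$ is Lipschitz uniformly in $x$. The conditions on $F$ and $\hat F$, as well as $\mathbf{(H_S)}$, hold for a fixed uniformly ergodic kernel when $F$ is uniformly Lipschitz in $\theta$ and $F(0,\cdot)$ is bounded.

#### 1.3.2. Non-asymptotic decoupling and optimal averaging

As in [10], we first isolate the rough estimate on which the sharp ones depend.

**Definition 1.1.** The sequence $(\theta_n)$ is *$L^p$-consistent* if $\|\theta_n\|_p\lesssim\sqrt{\gamma^1_n}$.

**Assumption $\mathbf{(H_A^\rho)}$ – Linearization ($0<\rho\le1$).** *The field $h$ is Lipschitz, and $|h(\theta)-A\theta|\le C|\theta|^{1+\rho}$ near $0$ for a nested Hurwitz matrix $A$.*

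Since $h$ is Lipschitz, this inequality extends to $\mathbb R^d$. We set

$$\kappa=(1+\rho)a_1/2,$$

and we introduce the $m$ uncoupled recursions

$$\zeta^i_0=0,\qquad \zeta^i_{n+1}=(I+\gamma^i_{n+1}D_i)\zeta^i_n+\gamma^i_{n+1}(\mathsf L^{-1}\Delta M_{n+1})^i .$$

**Theorem 1 (Decoupling).** *Let $a_1<\dots<a_m$. If $a_m=1$, suppose that the eigenvalues of $c_mD_m$ have real parts below $-1/2$. Assume $\mathbf{(H_A^\rho)}$, $\mathbf{(H_M^p)}$ and $L^{p(1+\rho)}$-consistency.*

*i) There is $\delta>0$ such that, for every $i$,*

$$\|\theta^i_n-\zeta^i_n\|_p\lesssim n^{-(a_i+\delta)/2}+n^{-\kappa},\qquad \|\theta^i_n\|_p\lesssim n^{-a_i/2}+n^{-\kappa}.$$

*ii) If $\mathbf{(H_S)}$ holds and $a_i<2\kappa$, then for some $s>0$,*

$$\mathbb E[\theta^i_n(\theta^i_n)^T]=\gamma^i_n\big(\Sigma_i+O(n^{-s})\big).$$

**Theorem 2 (Optimal bound for the average).** *Under the assumptions of Theorem 1 and $\mathbf{(H_S)}$, suppose that $a_m<1$ and $\kappa>1/2$. Then*

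$$\big\|\hat\theta_n+n^{-1}A^{-1}M_n\big\|_p\lesssim n^{a_m/2-1}+n^{-\kappa},$$

*and*

$$\big\|\mathbb E[\hat\theta_n\hat\theta_n^T]-\Sigma^\star/n\big\|\lesssim n^{-\tau},\qquad \tau=\big(\tfrac12+\kappa\big)\wedge(2-a_m)>1 .$$

*In particular, $\mathbb E|\hat\theta_n|^2\le \mathrm{Tr}(\Sigma^\star)/n+Cn^{-\tau}$ for all $n\ge1$.*

We make three comments.

- For smooth fields ($\rho=1$), block $i$ converges at its own rate whenever $a_i\le2a_1$. The average is efficient for all exponents $1/2<a_1<\dots<a_m<1$ and all constants $c_i$. Neither condition worsens as $m$ grows.
- Differentiability is required only at the zero. No smoothness of the equilibrium maps of the fast blocks is needed.
- For $m=1$ and $\rho=1$, $\tau$ is the exponent of [10]. For $m=2$ and $a_2=1$, the threshold $2\kappa\ge1$ is that of [21].

The term $n^{-\kappa}$ cannot be removed. The example below uses the same mechanism as the lower bound of [21].

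**Proposition 1.1.** *Let $m\ge2$, $\rho\in[0,1]$, $c_i=1$ and $a_1<\dots<a_m<1$. Take scalar blocks, $\theta_0=0$, i.i.d. standard Gaussian noise, and*

$$h^1(\theta)=-\theta^1,\qquad h^i(\theta)=-\theta^i+\big(|\theta^1|^{1+\rho}\wedge1\big)\quad(i\ge2).$$

*Then $\mathbb E\theta^i_n\ge cn^{-\kappa}$ and $\mathbb E\hat\theta^i_n\ge cn^{-\kappa}$ for some $c>0$, all $i\ge2$ and all $n\ge3$.*

Thus the rate $\sqrt{\gamma^i_n}$ can fail when $a_i>2\kappa$, and the bias of $\sqrt n\,\hat\theta_n$ need not vanish when $\kappa\le1/2$. The case $\rho=0$ shows that Theorem 3 below is sharp in every block.

#### 1.3.3. Consistency under a hierarchy of Lyapunov functions

Consider Lipschitz maps $\lambda_i:\theta^{>i}\mapsto\mathbb R^{d_i}$ with $\lambda_i(0)=0$ and $\lambda_m=0$. Let $\Pi_i(\theta^i,\theta^{>i})\in\mathbb R^d$ be the point obtained by setting $\theta^j=\lambda_j(\theta^{>j})$ successively for $j=i-1,\dots,1$. The *reduced fields* are

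$$g_i(x,y)=h^i(\Pi_i(x,y)).$$

We call $(\lambda_i)$ a *hierarchy* for $h$ if $g_i(\lambda_i(y),y)=0$ for all $i$ and $y$.

Let $\psi:\mathbb R_+\to\mathbb R_+$ be concave and non-decreasing, with $t\wedge1\le\psi(t)\le t$.

**Assumption $\mathbf{(H_\psi)}$ – Nested reverting drift.** *We have $|h(\theta)-h(\theta')|\le C\psi(|\theta-\theta'|)$, and $h$ has a hierarchy. For every $i$ and every $\eta>0$, there is a Lipschitz function $V_i(x,y)$ with the following properties, where $e=|x-\lambda_i(y)|$.*

- *$V_i$ lies between two positive multiples of $e$.*
- *Along the solutions of $\dot x=g_i(x,y)$ with $y$ frozen,*

$$\frac{d}{dt}V_i(x,y)\le-\psi(e)+\eta\,\psi(|y|)\quad\text{a.e.}\tag{1.3}$$

**Theorem 3 (Consistency).** *Assume $\mathbf{(H_\psi)}$. There are $\varepsilon^\star,K^\star>0$, depending only on the data of this assumption, such that the following holds whenever $\lim_n\gamma^{i+1}_n/\gamma^i_n<\varepsilon^\star$ for all $i<m$.*

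*i) If $\psi(t)=t$, $\mathbf{(H_M^p)}$ holds and $\lim_n n\gamma^m_n>K^\star$, then $(\theta_n)$ is $L^p$-consistent.*

*ii) For general $\psi$, if $\mathbf{(H_M^\infty)}$ holds and $a_m<1$, then $(\theta_n)$ is $L^p$-consistent for every $p$.*

The conditions on the steps are automatic when $a_1<\dots<a_m<1$. The iterates are neither projected nor assumed bounded. If $pa_1>2$, then $\sum_n\mathbb E|\theta_n|^p<\infty$, so they converge almost surely.

#### 1.3.4. Consistency under the ODE hypotheses

Call a Lipschitz field *nested stable* if it has a hierarchy such that, for all $i$ and $y$, the point $\lambda_i(y)$ is globally asymptotically stable for $\dot x=g_i(x,y)$.

A linear field is nested stable exactly when its matrix is nested Hurwitz. Indeed, block elimination gives $\lambda_i(y)=-\sum_{j>i}\mathsf U_{ij}y^j$ and $g_i(x,y)=D_i(x-\lambda_i(y))$.

Set $h_\ell(\theta)=h(\ell\theta)/\ell$.

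**Proposition 1.2.** *Suppose that $h$ is nested stable, and that so is every locally uniform limit of $h_\ell$ along a sequence $\ell\to0$ or $\ell\to\infty$. Then $\mathbf{(H_\psi)}$ holds with $\psi(t)=t$.*

The following corollary answers the question of Section 1.1.

**Corollary 1.1.** *Suppose that $h$ is nested stable and that $h_\ell$ converges to a nested stable field as $\ell\to\infty$. Assume $\mathbf{(H_A^\rho)}$, $\mathbf{(H_M^4)}$, $\mathbf{(H_S)}$ and $a_1<\dots<a_m<1$. Then Theorem 1 applies with $p=2$, and so does Theorem 2 if $\kappa>1/2$.*

*Proof.* As $\ell\to0$, $h_\ell$ converges to the nested stable field $\theta\mapsto A\theta$. Proposition 1.2 and Theorem 3 give $L^4$-consistency. The fourth moments are therefore bounded, so $\mathbf{(H_M^2)}$ holds. Finally, $2(1+\rho)\le4$. ∎

### 1.4. Comments on Assumption $\mathbf{(H_\psi)}$

**The term in $\eta$.** It allows the frozen ODEs to be stable without any exponential rate when $y\ne0$. This is why qualitative hypotheses suffice in Proposition 1.2.

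**Weak drifts.** If $\langle g_i(x,y),x-\lambda_i(y)\rangle\le-c\,e\,\psi(e)$, then $V_i=e/c$ satisfies (1.3). The choice $\psi(t)=t\wedge1$ covers bounded fields, whose limit at infinity is zero and hence not nested stable. It plays the role of the weakly reverting drift condition of [10].

**Limitations.** Our constants are not explicit, and those from Proposition 1.2 rest on compactness. Our sufficient conditions for Markovian noise are uniform in the state of the chain, whereas [3] treats unbounded chains when $m=1$. We do not claim that $\tau$ is optimal.

### 1.5. Applications

**Contractions in arbitrary norms.** Suppose that $h$ is Lipschitz and that each map $x\mapsto x+g_i(x,y)$ is a contraction, uniformly in $y$, for some norm $\|\cdot\|_{(i)}$. Its fixed point $\lambda_i(y)$ is then Lipschitz, and a multiple of $\|x-\lambda_i(y)\|_{(i)}$ satisfies (1.3) with $\psi(t)=t$.

Take $a_1=\dots=a_m=1$, with $c_m>K^\star$ and $c_{i+1}/c_i<\varepsilon^\star$. Theorem 3 gives $\mathbb E|\theta_n|^2\lesssim1/n$, with Markovian noise in every block. This improves the general rate $n^{-2/3}$ of [7].

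**Non-convex compositions of any depth.** Let

$$\phi(x)=f_m\circ\dots\circ f_1(x)+\tfrac\mu2|x|^2,\qquad\mu>0,$$

where the $f_j$ are $C^3$ with bounded Lipschitz Jacobians. Assume that $\phi$ has a single critical point, with positive definite Hessian.

In the basic multi-level scheme [24], block $j<m$ tracks the $j$-th intermediate value. The slowest block $x$ follows the chain-rule gradient evaluated at these trackers. For $j<m$, the reduced field is $f_j\circ\dots\circ f_1(x)-\theta^j$, and $g_m=-\nabla\phi$. The field is thus nested stable.

Every limit at infinity has the same tracking structure, with $g_m=-\mu x$. At the zero, $D_j=-I$ for $j<m$ and $D_m=-\nabla^2\phi$. Under $\mathbf{(H_M^4)}$ and $\mathbf{(H_S)}$, Proposition 1.2 and Theorems 2 and 3 therefore give the optimal $1/n$ term, for any depth and any $1/2<a_1<\dots<a_m<1$. The rates of [24] deteriorate with the depth.

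**Median and median absolute deviation.** Let the $X_n$ be i.i.d. with a positive, bounded, Lipschitz density. Use the increments

$$\tfrac12-\mathbf 1\{X_{n+1}\le\theta^1_n\},\qquad \tfrac12-\mathbf 1\{|X_{n+1}-\theta^1_n|\le\theta^2_n\}.$$

The mean field is bounded and Lipschitz. Each reduced field is non-increasing, with a negative slope at its zero. Hence $\mathbf{(H_\psi)}$ holds with $\psi(t)=t\wedge1$. The noise is bounded with a Lipschitz covariance, so Theorem 2 applies with $\rho=1$.

### 1.6. Organization of the paper

Section 2 proves Theorems 1 and 2 and Proposition 1.1. Section 3 proves Theorem 3 and does not depend on these proofs. Appendix A contains the lemmas on recursions, and Appendix B proves Proposition 1.2.

## 2. Decoupling and averaging (Theorems 1 and 2)

We first remove the telescoping part of the noise. Set $\theta'_n=\theta_n+\Gamma_{n+1}u_n$. Then

$$\theta'_{n+1}=\theta'_n+\Gamma_{n+1}\big(h(\theta_n)+\Delta M_{n+1}+r'_{n+1}\big),\tag{2.1}$$

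where $r'_{n+1}=r_{n+1}+(\Gamma_{n+1}^{-1}\Gamma_{n+2}-I)u_{n+1}$. Since $\Gamma_{n+1}^{-1}\Gamma_{n+2}-I=O(1/n)$, Assumption $\mathbf{(H_M^p)}$ gives

$$\|r'_{n+1}\|_p+\|\theta'_n-\theta_n\|_p\lesssim n^{-a_1}\sigma_n.\tag{2.2}$$

Under the assumptions of Theorem 1, $(\sigma_n)$ is bounded and

$$\|h(\theta_n)-A\theta_n\|_p\lesssim\|\theta_n\|_{p(1+\rho)}^{1+\rho}\lesssim n^{-\kappa}.$$

As $\kappa\le a_1$, we obtain

$$\theta'_{n+1}=\theta'_n+\Gamma_{n+1}\big(A\theta'_n+\Delta M_{n+1}+R_{n+1}\big),\qquad\|R_n\|_p\lesssim n^{-\kappa}.\tag{2.3}$$

Fix $\delta>0$ with $\delta\le a_{i+1}-a_i$ for all $i<m$. If $a_m=1$, decrease $\delta$ so that the eigenvalues of $c_mD_m$ have real parts below $-(1+\delta)/2$. Our change of basis is

$$\mathsf L_n=\Gamma_n\mathsf L\Gamma_n^{-1},\qquad w_n=\mathsf L_n^{-1}\theta'_n .$$

The blocks $(i,j)$ of $\mathsf L_n$ and $\mathsf L_n^{-1}$ are $O(n^{a_j-a_i})$ for $j<i$. In particular, both matrices are bounded.

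**Proposition 2.1.** *For every $i$,*

$$w^i_{n+1}=(I+\gamma^i_{n+1}D_i)w^i_n+\gamma^i_{n+1}\big((\mathsf L^{-1}\Delta M_{n+1})^i+f^i_{n+1}\big),$$

*where*

$$\|f^i_{n+1}\|_p\lesssim\sum_{j<i}n^{a_j-a_i}\|w^j_n\|_p+n^{-\delta}\|w^i_n\|_p+\sum_{j>i}\|w^j_n\|_p+n^{-\kappa}.\tag{2.4}$$

*Proof.* Multiply (2.3) by $\mathsf L_{n+1}^{-1}$ and use $\mathsf L_{n+1}^{-1}\Gamma_{n+1}=\Gamma_{n+1}\mathsf L^{-1}$. This gives

$$w_{n+1}=w_n+\Gamma_{n+1}\big(B_nw_n+\mathsf L^{-1}(\Delta M_{n+1}+R_{n+1})\big),$$

with

$$B_n=\mathsf D\mathsf U\mathsf L_n+\mathsf L^{-1}\Gamma_{n+1}^{-1}(\mathsf L_n-\mathsf L_{n+1}).$$

For the first term,

$$(\mathsf U\mathsf L_n)_{ij}=\sum_{k\ge i\vee j}\mathsf U_{ik}\mathsf L_{kj}\,\gamma^k_n/\gamma^j_n .$$

This block is $O(n^{a_j-a_i})$ if $j<i$, it is $I+O(n^{-\delta})$ if $j=i$, and it is $O(1)$ if $j>i$.

The matrix $\Gamma_{n+1}^{-1}(\mathsf L_n-\mathsf L_{n+1})$ is strictly block lower triangular, and its $j$-th block column is $O(n^{a_j-1})$. Left multiplication by $\mathsf L^{-1}$ preserves both properties. Since $n^{a_j-1}\le n^{a_j-a_i}$, the bound (2.4) follows. ∎

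In the new coordinates, a fast block acts on a slow one only through the ratio of their step sizes.

### Proof of Theorem 1

**Step 1: Successive improvement of the rates.** Lemma A.2 ii) gives $\|\zeta^i_n\|_p\lesssim n^{-a_i/2}$. For $t\le\kappa$, let $\mathcal P(t)$ be the statement

$$\|w^j_n\|_p\lesssim n^{-\min(a_j/2,\,t)}\quad\text{for all }j.$$

By consistency, $\mathcal P(a_1/2)$ holds. Assume $\mathcal P(t)$, and set

$$t'=\min(t+\delta,\kappa),\qquad s_i=\min\big((a_i+\delta)/2,\ t'\big).$$

We prove, for $i=m,m-1,\dots,1$, that

$$\|w^i_n-\zeta^i_n\|_p\lesssim n^{-s_i}.\tag{2.5}$$

Each term of (2.4) decays with an exponent at least $s_i$:

- For $j<i$, the exponent is $a_i-a_j+\min(a_j/2,t)\ge\min((a_i+\delta)/2,\ t+\delta)$.
- For $j=i$, it is $\delta+\min(a_i/2,t)$.
- For $j>i$, (2.5) is already known and gives the exponent $\min(a_j/2,t')$, where $a_j\ge a_i+\delta$.
- The last term has exponent $\kappa\ge t'$.

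Lemma A.2 i), applied to $w^i-\zeta^i$, yields (2.5). When $a_i=1$, it applies by our choice of $\delta$.

Now (2.5) implies $\mathcal P(t')$. After finitely many rounds, we obtain $\mathcal P(\kappa)$ and (2.5) with $t'=\kappa$.

**Step 2: Return to the original variables.** We have $(\theta'_n)^i-w^i_n=\sum_{j<i}(\mathsf L_n)_{ij}w^j_n$. This is bounded in $L^p$ by the first sum in (2.4), which is $O(n^{-s_i})$. Moreover $\|\theta'_n-\theta_n\|_p\lesssim n^{-\kappa}$ by (2.2). This proves i).

**Step 3: The covariance.** By $\mathbf{(H_S)}$ and consistency,

$$\mathbb E[\Delta M_{n+1}\Delta M_{n+1}^T]=S^\star+O(n^{-a_1/2}).\tag{2.6}$$

Drop the index $i$, and let $Q_n=\mathbb E[\zeta_n\zeta_n^T]=O(\gamma_n)$. Then

$$Q_{n+1}=Q_n+\gamma_{n+1}\big(DQ_n+Q_nD^T+\gamma_{n+1}S+O(\gamma_nn^{-a_1/2})\big).$$

The quantity $\gamma_n/\gamma_{n+1}-1$ is $O(1/n)$, and it equals $\gamma_n/c$ when $a=1$. By (1.2), the matrix $E_n=Q_n-\gamma_n\Sigma$ therefore satisfies

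$$E_{n+1}=E_n+\gamma_{n+1}\big(DE_n+E_nD^T+O(n^{-a-s})\big)$$

for some $s>0$.

The eigenvalues of $E\mapsto DE+ED^T$ are sums of two eigenvalues of $D$. After decreasing $s$ if $a=1$, Lemma A.2 i) gives $E_n=O(n^{-a-s})$.

If $a_i<2\kappa$, part i) shows that $\|\theta^i_n-\zeta^i_n\|_2$ is smaller than $n^{-a_i/2}$ by a power of $n$. The Cauchy–Schwarz inequality gives ii). ∎

### Proof of Theorem 2

**Step 1: The averaged coordinate.** Multiply (2.3) by $\Gamma_{n+1}^{-1}$ and sum by parts. We get

$$nA\hat\theta_n=-M_n+Y_n+Z_n,\tag{2.7}$$

where

$$Y_n=\Gamma_n^{-1}\theta'_n-\Gamma_1^{-1}\theta'_0-\sum_{k=1}^{n-1}(\Gamma_{k+1}^{-1}-\Gamma_k^{-1})\theta'_k,$$

$$Z_n=-\sum_{k=1}^nR_k-A\sum_{k=0}^{n-1}(\theta'_k-\theta_k).$$

Since $\kappa<1$, we have $\|Z_n\|_p\lesssim n^{1-\kappa}$.

Since $\kappa>1/2>a_j/2$, Theorem 1 and (2.2) give $\|(\theta'_n)^j\|_p\lesssim n^{-a_j/2}$ for every $j$. Hence

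$$\|Y^j_n\|_p\lesssim n^{a_j/2}+\sum_{k\le n}k^{a_j/2-1}\lesssim n^{a_m/2}.$$

This proves the first assertion.

**Step 2: Correlation with the martingale.** Let $G_n=\mathbb E[\theta'_nM_n^T]$. By (2.3),

$$G_{n+1}=G_n+\Gamma_{n+1}\big(AG_n+\mathbb E[\Delta M_{n+1}\Delta M_{n+1}^T]+\mathbb E[R_{n+1}M_{n+1}^T]\big).$$

The last two terms are $O(1+n^{1/2-\kappa})=O(1)$. Each column of $G_n$ thus follows a deterministic recursion with field $\theta\mapsto A\theta$ and a bounded perturbation.

By Proposition 1.2, this field satisfies $\mathbf{(H_\psi)}$ with $\psi(t)=t$. Apply Proposition 3.1 below, and then Lemma A.1 with $s=0$ for $k=m,\dots,1$. This shows that $(G_n)$ is bounded.

Since $\mathbb E[\theta'_kM_n^T]=G_k$ for $k\le n$, we deduce that $\mathbb E[Y_nM_n^T]=O(n^{a_m})$.

**Step 3: The quadratic error.** By (2.6), $\mathbb E[M_nM_n^T]=nS^\star+O(n^{1-a_1/2})$. Expand (2.7) and use the Cauchy–Schwarz inequality for the terms containing $Z_n$:

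$$n^2A\,\mathbb E[\hat\theta_n\hat\theta_n^T]A^T=nS^\star+O\big(n^{1-a_1/2}+n^{a_m}+n^{3/2-\kappa}\big).$$

Finally, $1-a_1/2\le3/2-\kappa$ because $\rho a_1\le1$. ∎

**Remark 2.1.** One can append $\hat\theta_n$ to the system as a block $m+1$, with step $1/n$ and field $\theta-\hat\theta$. The last block of our change of basis is then $\hat\theta_n-n^{-1}A^{-1}\Gamma_n^{-1}\theta_n$. For $m=1$, this is the coordinate of [10] to first order.

### Proof of Proposition 1.1

The variable $\theta^1_n$ is a centered Gaussian. Its variance satisfies $v_1=1$ and $v_{n+1}=(1-\gamma^1_{n+1})^2v_n+(\gamma^1_{n+1})^2$, so $v_n\ge\gamma^1_n/2$ by induction. Hence

$$b_n:=\mathbb E\big[|\theta^1_n|^{1+\rho}\wedge1\big]\ge cn^{-\kappa}.$$

For $i\ge2$, $\mathbb E\theta^i_{n+1}$ is a convex combination of $\mathbb E\theta^i_n$ and $b_n$, and $\mathbb E\theta^i_2>0$. Induction gives $\mathbb E\theta^i_n\ge c'n^{-\kappa}$ for $n\ge2$. Averaging gives the second bound. ∎

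## 3. Consistency (Theorem 3)

The proof rests on a deterministic inequality for a composite Lyapunov function. Such functions are classical in singular perturbation theory [20]. Here their weights are the ratios of the step sizes.

**Proposition 3.1.** *Assume $\mathbf{(H_\psi)}$. There are $\varepsilon^\star,c,C>0$, depending only on the data of this assumption, with the following property.*

*If $\lim_n\gamma_n^{i+1}/\gamma^i_n<\varepsilon^\star$ for all $i<m$, then there is $n_0$ such that, for every sequence*

$$z_{n+1}=z_n+\Gamma_{n+1}(h(z_n)+\pi_n),$$

*one can define $W^1_n,\dots,W^m_n\in[0,C|z_n|]$, continuous functions of $z_n$, which satisfy for $n\ge n_0$*

$$|z_n|\le C\sum_kW^k_n,$$

$$W^k_{n+1}\le W^k_n-c\gamma^k_{n+1}\psi(W^k_n)+C\gamma^k_{n+1}\Big(|\pi_n|+\sum_{j>k}W^j_n\Big).\tag{3.1}$$

*Proof.* We use that $\psi$ is subadditive, that $\psi(\alpha t)\le\alpha\psi(t)$ for $\alpha\ge1$, and that $\psi(\alpha t)\ge\alpha\psi(t)$ for $\alpha\le1$.

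Set $e_j=|z^j_n-\lambda_j(z_n^{>j})|$. Since the $\lambda_j$ are Lipschitz, descending induction on the blocks gives

$$|z_n-\Pi_i(z^i_n,z_n^{>i})|\le C\sum_{j<i}e_j,\qquad |z_n|\le C\sum_je_j.$$

In particular, $\psi(|z_n|)\le C_0\sum_j\psi(e_j)$ for some $C_0$. Let $\varepsilon_n=\max_{j<m}\gamma^{j+1}_{n+1}/\gamma^j_{n+1}$, with $\varepsilon_n=0$ if $m=1$. We may assume that $\varepsilon_n\le1$.

**Step 1: One block.** Fix $i$, $\eta_i>0$ and the corresponding $V_i$. Write $(x,y)=(z^i_n,z^{>i}_n)$ and $\gamma=\gamma^i_{n+1}$. Let $x(t)$ solve $\dot x=g_i(x,y)$ from $x$.

The field $g_i$ is Lipschitz and $|g_i(x,y)|\le C\psi(e_i)\le Ce_i$. For $t\le\gamma\le1$, Gronwall's lemma gives

$$|x(t)-\lambda_i(y)|\ge(1-C\gamma)e_i,\qquad |x(\gamma)-x-\gamma g_i(x,y)|\le C\gamma^2\psi(e_i).$$

Integrate (1.3) over $[0,\gamma]$ and use that $V_i$ is Lipschitz. For $\gamma$ small enough,

$$V_i(x+\gamma g_i(x,y),y)-V_i(x,y)\le\gamma\big(-\tfrac12\psi(e_i)+\eta_i\psi(|y|)\big).$$

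The actual update differs from this Euler step by

$$|z^i_{n+1}-x-\gamma g_i(x,y)|\le\gamma\Big(C\sum_{j<i}\psi(e_j)+|\pi_n|\Big),$$

$$|z^{>i}_{n+1}-y|\le\gamma\varepsilon_n\big(C\psi(|z_n|)+|\pi_n|\big).$$

Write $V_i(z)$ for $V_i(z^i,z^{>i})$. For a constant $C_i$ depending on $V_i$, we obtain

$$\frac{V_i(z_{n+1})-V_i(z_n)}{\gamma^i_{n+1}}\le-\frac{\psi(e_i)}2+C_i\sum_{j<i}\psi(e_j)+(\eta_i+C_i\varepsilon_n)\psi(|z_n|)+C_i|\pi_n|.\tag{3.2}$$

**Step 2: Choice of the constants.** We proceed from the slowest block to the fastest. For $i=m,\dots,1$, set

$$K_i=4+2\sum_{j>i}K_jC_j,\qquad \eta_i=\frac1{2mC_0K_i}.$$

The value $\eta_i$ determines $V_i$ and hence $C_i$. There is no circularity, because $K_i$ involves only slower blocks.

Choose $\varepsilon^\star\le1$ with $\varepsilon^\star C_0\sum_iK_iC_i\le1/2$. Then choose $n_0$ such that $\varepsilon_n\le\varepsilon^\star$ and (3.2) hold for $n\ge n_0$.

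**Step 3: The weighted sums.** Define

$$W^k_n=\sum_{i\le k}K_i\,\frac{\gamma^k_{n+1}}{\gamma^i_{n+1}}\,V_i(z_n).$$

The weights are non-increasing in $n$, and $V_i\ge0$. So $(W^k_{n+1}-W^k_n)/\gamma^k_{n+1}$ is at most the sum over $i\le k$ of $K_i$ times the right side of (3.2).

In this sum, the first two terms of (3.2) give each $\psi(e_j)$, $j\le k$, a coefficient at most $-K_j/2+\sum_{i>j}K_iC_i=-2$. The terms in $\psi(|z_n|)$ add up to at most $\sum_{j=1}^m\psi(e_j)$. Thus

$$\frac{W^k_{n+1}-W^k_n}{\gamma^k_{n+1}}\le-\sum_{j\le k}\psi(e_j)+\sum_{j>k}\psi(e_j)+C|\pi_n|.$$

Finally, $c\,e_k\le W^k_n\le C\sum_{j\le k}e_j$ for $n\ge n_0$. All the assertions follow. ∎

### Proof of Theorem 3

Take $K^\star=\max(1,1/c)$, with $c$ from (3.1).

**Step 1: Filtering the noise.** We subtract an auxiliary average of the noise, a device also used in [4, 6]. Let

$$\nu_0=0,\qquad\nu_{n+1}=(I-\Gamma_{n+1})\nu_n+\Gamma_{n+1}\Delta M_{n+1}.$$

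Lemma A.2 ii), applied to each block, gives $\|\nu_n\|_p\lesssim n^{-a_1/2}\sigma_n$.

By (2.1), the sequence $z_n=\theta'_n-\nu_n$ has the form required in Proposition 3.1, with

$$\pi_n=h(\theta_n)-h(z_n)+\nu_n+r'_{n+1}.$$

Since $h$ is Lipschitz, (2.2) yields

$$\|\pi_n\|_p+\|\theta_n-z_n\|_p\lesssim n^{-a_1/2}\sigma_n.\tag{3.3}$$

All these norms are finite, since $\theta_n\in L^p$ by induction on $n$.

**Step 2: Proof of i).** Here $\psi(t)=t$. Take $L^p$ norms in (3.1), and apply Lemma A.1 with $s=a_1/2$ for $k=m,\dots,1$. The lemma applies because $\lim_n cn\gamma^k_n>1$.

We get $\|W^k_n\|_p\lesssim n^{-a_1/2}\sigma_n$ for every $k$. With (3.3), this gives

$$\|\theta_n\|_p\le Cn^{-a_1/2}\sigma_n\qquad(n\ge1).$$

Choose $n_1$ with $Cn_1^{-a_1/2}\le1/2$. Since $(\sigma_n)$ is non-decreasing, $\sigma_n\le\sigma_{n_1}+\sigma_n/2$ for all $n\ge n_1$. Hence $(\sigma_n)$ is bounded, which proves i).

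**Step 3: Proof of ii).** Now (3.3) holds for every $p$ with $\sigma_n$ replaced by $1$. Use $\psi(t)\ge t\wedge1$ in (3.1), and apply Lemma A.3 for $k=m,\dots,1$. This gives $\|W^k_n\|_p\lesssim n^{-a_1/2}$ for all $k$ and $p$. Together with (3.3), it proves ii). ∎

## Appendix A. Technical lemmas

Here $\gamma_n=\gamma n^{-a}$ with $0<a\le1$, and $(\sigma_n)$ is any non-decreasing sequence with $\sigma_n\ge1$. The first two lemmas are variants of standard estimates.

**Lemma A.1.** *Let $s\ge0$ and $\mu>0$ satisfy $\lim_n\mu n\gamma_n>s$. Let $(v_n)$ be a non-negative real sequence such that, for large $n$,*

$$v_{n+1}\le(1-\mu\gamma_{n+1})v_n+B\gamma_{n+1}n^{-s}\sigma_n.$$

*Then $v_n\lesssim n^{-s}\sigma_n$.*

*Proof.* Choose $\mu'<\mu$ and $n_1$ such that, for $n\ge n_1$, the recursion holds, $\mu'\gamma_{n+1}\ge s/n$ and $\mu\gamma_{n+1}\le1$. Take $K\ge B/(\mu-\mu')$ so large that $v_n\le Kn^{-s}\sigma_n$ for $n\le n_1$. If this bound holds at some $n\ge n_1$, then

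$$v_{n+1}\le Kn^{-s}(1-s/n)\sigma_n\le K(n+1)^{-s}\sigma_{n+1}.\qquad∎$$

**Lemma A.2.** *Let the eigenvalues of $D$ have real parts below $-\mu<0$, and let*

$$x_{n+1}=(I+\gamma_{n+1}D)x_n+\gamma_{n+1}b_{n+1},$$

*with initial value in $L^p$, $p\ge2$.*

*i) Suppose that $\|b_{n+1}\|_p\lesssim n^{-s}\sigma_n$ with $s\ge0$, and that $a<1$ or $\gamma\mu>s$. Then $\|x_n\|_p\lesssim n^{-s}\sigma_n$.*

*ii) Suppose that $x_0=0$, that $(b_n)$ is a martingale difference sequence with $\|b_{n+1}\|_p\le C\sigma_n$, and that $a<1$ or $\gamma\mu>1/2$. Then $\|x_n\|_p\lesssim\sqrt{\gamma_n}\,\sigma_n$.*

*Proof.* In a suitable Euclidean norm, $\beta_n:=\|I+\gamma_nD\|\le1-\mu\gamma_n$ for large $n$. Part i) then follows from Lemma A.1.

For ii), the Burkholder and Minkowski inequalities give

$$\|x_n\|_p^2\lesssim v_n:=\sum_{k=1}^n\gamma_k^2\sigma_{k-1}^2\prod_{l=k+1}^n\beta_l^2 .$$

For any $\mu'<\mu$ and large $n$, we have $v_{n+1}\le(1-2\mu'\gamma_{n+1})v_n+\gamma_{n+1}^2\sigma_n^2$. Apply Lemma A.1 with $s=a$ and the sequence $(\sigma_n^2)$. ∎

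**Lemma A.3.** *Let $a<1$ and $s>0$. Let $v_n,b_n\ge0$ be random variables such that, for $n\ge n_0$,*

$$v_{n+1}\le v_n-c\gamma_{n+1}(v_n\wedge1)+\gamma_{n+1}b_n.$$

*Suppose that, for every $q$, $v_{n_0}\in L^q$ and $\|b_n\|_q\le C_qn^{-s}$. Then, for every $q$, $\|v_n\|_q\le C'_qn^{-s}$ for $n\ge n_0$.*

*Proof.* Summing the recursion gives $\|v_n\|_q\lesssim n^{1-a-s'}$, with $s'=\frac12\min(s,1-a)$.

For large $n$, let $k_0=\lceil n/4\rceil$ and $k_1=\lceil n/2\rceil$, and define

$$\Omega_n=\Big\{\max_{k_0\le k\le n}b_k\le\frac c2,\quad v_{k_0}\le\frac c2\sum_{k=k_0+1}^{k_1}\gamma_k\Big\}.$$

The last sum is of order $n^{1-a}$. By Markov's inequality with large moments, $\mathbb P(\Omega_n^c)$ decays faster than any power of $n$. By the Cauchy–Schwarz inequality, so does $\|v_n\mathbf 1_{\Omega_n^c}\|_q$.

On $\Omega_n$, for $k_0\le k<n$, we have two cases:

- if $v_k>1$, then $v_{k+1}\le v_k-c\gamma_{k+1}/2$;
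- if $v_k\le1$, then $v_{k+1}\le1$.

Hence $v_k\le1$ for $k_1\le k\le n$. The recursion is linear on this range, so on $\Omega_n$,

$$v_n\le\prod_{l=k_1+1}^n(1-c\gamma_l)+\sum_{k=k_1}^{n-1}\gamma_{k+1}\prod_{l=k+2}^n(1-c\gamma_l)\,b_k .$$

The first product decays faster than any power of $n$. The coefficients of the $b_k$ sum to at most $1/c$. Minkowski's inequality concludes the proof. ∎

## Appendix B. From the ODE hypotheses to $\mathbf{(H_\psi)}$

We prove Proposition 1.2. The last step is the classical converse Lyapunov construction; see [23] for its use with one time scale.

**Step 1: A compact family.** Let $\lambda_{i,\ell}=\lambda_i(\ell\,\cdot)/\ell$. Let $\mathcal K$ be the closure of

$$\{(h_\ell,\lambda_{1,\ell},\dots,\lambda_{m,\ell}):\ell>0\}$$

for locally uniform convergence. All these maps vanish at $0$ and share a Lipschitz constant $\Lambda$. By the Arzelà–Ascoli theorem, $\mathcal K$ is compact.

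Let $(\tilde h,\tilde\lambda)\in\mathcal K$. The field $\tilde h$ is a rescaling of $h$ or one of the limits in the statement, so it is nested stable. The identities $\tilde g_i(\tilde\lambda_i(y),y)=0$ hold by passage to the limit.

A globally asymptotically stable equilibrium is the only zero of its field. By induction on $i$, the maps $\tilde\lambda_i$ are therefore the stable hierarchy of $\tilde h$.

**Step 2: A uniform attraction time.** Fix $i$ and $\alpha\in(0,1)$. Take $(\tilde h,\tilde\lambda)\in\mathcal K$ and $|y_0|\le1$, and set $x_0=\tilde\lambda_i(y_0)$. The closed ball $\mathcal B=\bar B(x_0,1+\Lambda)$ contains the unit ball.

Global asymptotic stability implies uniform attraction of compact sets. So there is $T_0>0$ such that the flow of $\tilde g_i(\cdot,y_0)$ maps $\mathcal B$ into $\bar B(x_0,\alpha/4)$ at all times $t\ge T_0$.

By Gronwall's lemma, for all data close enough to $(\tilde h,\tilde\lambda,y_0)$, the flow maps $\mathcal B$ into $\bar B(x_0,\alpha/2)$ for $t\in[T_0,2T_0]$. This smaller ball is contained in $\mathcal B$, so the semigroup property extends the inclusion to all $t\ge T_0$. After shrinking the neighborhood, the corresponding equilibria also lie within $\alpha/2$ of $x_0$.

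By compactness of $\mathcal K\times\{|y|\le1\}$, there is a single time $T$ at which every such flow, started in the unit ball, is within $\alpha$ of its equilibrium.

Let $\Phi_t(x;y)$ be the flow of $g_i(\cdot,y)$. The flow associated with $h_\ell$ is $\Phi_t(\ell x;\ell y)/\ell$. Rescaling a given point $(x,y)\ne0$ by $\ell=|x|+|y|$ therefore gives

$$|\Phi_T(x;y)-\lambda_i(y)|\le\alpha(|x|+|y|).\tag{B.1}$$

This also holds at $(x,y)=0$.

**Step 3: The Lyapunov function.** Given $\eta>0$, take $\alpha=\min\big(\frac12,\frac\eta{2+2\Lambda}\big)$ and set

$$V_i(x,y)=2\int_0^T|\Phi_t(x;y)-\lambda_i(y)|\,dt .$$

Write $e=|x-\lambda_i(y)|$. By Gronwall's lemma, $V_i$ is Lipschitz in $(x,y)$, and the integrand lies between $e\exp(-Ct)$ and $e\exp(Ct)$. So $V_i$ is comparable to $e$.

Along the flow, (B.1) and $|x|\le e+\Lambda|y|$ give

$$\frac d{dt}V_i=2|\Phi_T(x;y)-\lambda_i(y)|-2e\le-e+\eta|y|.$$

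This is (1.3) with $\psi(t)=t$. ∎
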